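\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\I}{{\cal I}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\bi}{{\bf i}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof} }
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1}\medskip}

\begin{document}

\title{The type of the ergodic actions of $S_\mu U(2)$\\ from $II_1$ subfactors and from weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari and Roberts realized the higher relative commutants of a finite index inclusion $N\subset M$ of $II_1$ factors as the spectral spaces of an ergodic action of $S_\mu U(2)$, and left the type of the algebra open. We show that, whenever $[M:N]>2$, it is a Kirchberg algebra, and that its weak closure is the tensor product of the Powers factor of type $III_{|\mu|}$ with the centre of $(\bigcup_r N'\cap M_r)''$.

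This follows from structure theorems for arbitrary ergodic actions of $S_\mu U(2)$, $0<|\mu|<1$, in which the centre and the flow of weights appear as Poisson boundaries. In particular, a factor carrying such an action is of type $I$, $III_1$ or $III_\lambda$ with $\lambda=|\mu|^{2/m}$ for a positive integer $m$. All these types occur when $|\mu|<1/\sqrt2$.
\medskip

\noindent{\it Subj. Class.}: quantum groups, subfactors, random walks
\end{abstract}

\section{Introduction}

A compact group can act ergodically only on finite von Neumann algebras \cite{HLS}, and $SU(2)$ only on those of type $I$ \cite{Was}. Quantum groups behave differently. The spheres of Podle\'s \cite{Pod} generate infinite algebras of type $I$, and the free unitary quantum groups act ergodically on factors of type $III$ \cite{Wang}.

Ergodic actions of $S_\mu U(2)$ with no classical counterpart were found in \cite{BRV} and \cite{PR}. The main theorem of \cite{PR} attaches to a proper finite index inclusion $N\subset M$ an ergodic action on a $C^*$--algebra $\C$ whose spectral spaces are the higher relative commutants. Here $\mu<0$ and $|\mu+\mu^{-1}|=[M:N]$. The algebra is given by generators and relations, and the remark following that theorem raises the problem of reading off its type from the spectral functor.

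We solve this problem for $S_\mu U(2)$. For every inclusion of index greater than $2$, the algebra $\C$ is simple and purely infinite, and its weak closure is the Powers factor of type $III_{|\mu|}$ tensored with an explicit abelian algebra. Irreducibility, extremality and amenability are not assumed. The proofs apply to all ergodic actions with $0<|\mu|<1$, and give a counterpart of Wassermann's theorem: types $II$ and $III_0$ never occur, and type $III_\lambda$, $0<\lambda<1$, requires $\mu^2$ to be a power of $\lambda$. We do not treat the actions of $A_o(F)$, with $F$ of larger rank, that are also constructed in \cite{PR}.

The closest earlier work is that of De Commer and Yamashita \cite{DY1}, \cite{DY2}, and we build on it. They classified the ergodic actions of $S_\mu U(2)$ by weighted graphs, computed their $K$--theory, and proved that the $C^*$--algebra is of type $I$ exactly for the actions of coideal type. They also pointed out that the weights define a random walk, which they did not use. We shall see that this walk governs the von Neumann algebra. Pinzari \cite{P} obtained a lower bound for $\lambda$, assuming that the weak closure is a $III_\lambda$ factor with factorial centralizer. Algebras of graphs with one vertex were identified with Cuntz--Pimsner algebras of subproduct systems by Habbestad and Neshveyev \cite{HN}, and their KMS state is studied in \cite{AGN}. Recently Taipe and Wang \cite{TW} showed that the action of \cite{PR}, together with a Yetter--Drinfeld structure, remembers the planar algebra of the inclusion.

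Several of our tools are adapted from elsewhere. Poisson boundaries entered the study of quantum group actions with Izumi \cite{Iz}. Vaes and Vergnioux \cite{VV} studied factoriality through conjugation by the generators. Our Fock space extends that of \cite{HN} to graphs. The exclusion of types $II$ and $III_0$ is an argument in the style of the zero--two law \cite{Der}, applied to an auxiliary Markov chain on the edges of a tree.

Section 2 describes the graph and the linking algebra of an action. Section 3 computes the graph of an inclusion. The results are stated in section 4, with examples, and proved in section 5.

\section{Preliminaries on ergodic actions and weighted graphs}

Throughout, $0<|\mu|<1$ and
$$q=|\mu|,\qquad\beta=q+q^{-1},\qquad\tau=2\log q.$$
Let $u$ be the defining representation of $S_\mu U(2)$ and $R\in(\iota,u\otimes u)$ the intertwiner with $\|R\|^2=\beta$. Consider an ergodic action on a unital $C^*$--algebra $\C$. Since $S_\mu U(2)$ is coamenable, the maximal and reduced completions of the spectral subalgebra agree, and $\C$ is separable and nuclear \cite{DLRZ}. Its weak closure $\C''$ in the representation given by the invariant state is therefore injective. Every ergodic action on a von Neumann algebra arises in this way.

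We use the following facts from \cite{DY1} and \cite[Sections 2 and 5]{DY2}. The finitely generated equivariant Hilbert $\C$--modules form a module category over the representation category. Its irreducible objects are the vertices of a connected graph $\Gamma$, with vertex set $V$ and root $o=\C$. The edges $e$ with source $s(e)=x$ and range $r(e)=y$ label an orthonormal basis of $(y,x\otimes u)$ that diagonalizes the scalar valued form
$$T\mapsto(1_x\otimes R^*)(TT^*\otimes1_u)(1_x\otimes R).\eqno(2.1)$$
The eigenvalues are the {\it weights} $w(e)>0$. There is an involution $e\mapsto\bar e$ exchanging source and range, and there are real numbers $c_e$, such that
$$c_e^2=w(e),\qquad qc_ec_{\bar e}=-\mu,\qquad\sum_{s(e)=x}w(e)=\beta.$$
In particular $w(e)w(\bar e)=1$ and $\beta^{-1}\le w(e)\le\beta$. The rooted weighted graph determines the action. Conversely, every connected graph without loops whose weights satisfy $w(e)w(\bar e)=1$ and $\sum_{s(e)=x}w(e)=\beta$ comes from an action.

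The {\it linking algebra} is a $C^*$--algebra $\A$ with an action of $S_\mu U(2)$. Its fixed point algebra is $c_0(V)$, with minimal projections $p_x$, and $p_o\A p_o=\C$. It is generated by elements $v_{e,1}=a_e$ and $v_{e,2}=b_e$ of $p_{s(e)}\A p_{r(e)}$. These pairs transform like the weight basis of $u$, span the spectral subspace of $u$, and satisfy
$$\sum_{s(e)=x}v_{e,i}v_{e,j}^*=\delta_{ij}p_x,\qquad a_e^*a_f+b_e^*b_f=\delta_{ef}p_{r(e)},\qquad b_e=q^{1/2}c_ea_{\bar e}^*.\eqno(2.2)$$

We draw some consequences. Every $p_x$ is full, and for $r(e)=s(f)$ we have
$$b_ea_f=\mu a_eb_f+q^{1/2}c_e\delta_{f,\bar e}\,p_{s(e)},\qquad\sum_{s(e)=x}c_ea_ea_{\bar e}=0.\eqno(2.3)$$
For a path $\gamma=e_1\dots e_k$ and a word $\bi\in\{1,2\}^k$, put $v_{\gamma,\bi}=v_{e_1,i_1}\cdots v_{e_k,i_k}$ and $a_\gamma=a_{e_1}\cdots a_{e_k}$. Paths of length zero give the $p_x$. We extend this notation linearly in $\gamma$. By $(2.3)$, the $a_\gamma a_\eta^*$ with $r(\gamma)=r(\eta)$ span a dense $^*$--subalgebra. The maximal torus acts by $a_e\mapsto\lambda a_e$, and we call this the {\it gauge action}.

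Set $\kappa(e)=qw(e)$ and $\ell(e)=\log\kappa(e)$, and extend $\kappa$ multiplicatively to paths. Note that $\kappa(e\bar e)=q^2$. Let $h$ be the faithful invariant weight with $h(p_x)=1$. By invariance, $h(v_{e,i}v_{f,j}^*)$ is proportional to $\delta_{ij}$. Relations $(2.2)$ then show that it equals $\delta_{ef}\delta_{ij}w(e)/\beta$, and that $h(a_e^*a_e)=q^{-1}/\beta$ and $h(b_e^*b_e)=q/\beta$. Distinct spectral subspaces are orthogonal, so
$$h(v_{e,i}Y)=\kappa_i(e)h(Yv_{e,i}),\qquad\kappa_1=\kappa,\quad\kappa_2=q^{-2}\kappa.\eqno(2.4)$$
Thus $h$ extends to a faithful normal semifinite weight on the weak closure $\A''$, whose modular group multiplies $a_e$ by $\kappa(e)^{it}$. The corner $\C''=p_o\A''p_o$ has the same centre and flow of weights as $\A''$.

If $\kappa(e)<1$, then $a_e^*a_e=p_{r(e)}-\kappa(e)a_{\bar e}a_{\bar e}^*$ is invertible in its corner. The polar part $U_e$ of $a_e$ then lies in $\A$, and
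$$U_e^*U_e=p_{r(e)},\qquad h(U_eYU_e^*)=\kappa(e)h(Y),\quad Y\in p_{r(e)}\A''p_{r(e)}.\eqno(2.5)$$

We end with some terminology. The norm of the adjacency matrix is denoted $\|\Gamma\|$. The degree of a vertex is the number of edges leaving it, which is at most $\beta^2$. A {\it branch vertex} has degree at least $3$. A path is {\it reduced} if it contains no pair $e\bar e$. A pair of consecutive edges $ef$ is {\it straight} if $r(e)$ has degree $2$ and $f\ne\bar e$, and a path is straight if all its pairs are. For a straight pair, $w(f)=\beta-w(e)^{-1}$. The increasing map $w\mapsto\beta-w^{-1}$ has fixed points $q$ and $q^{-1}$, and an orbit starting below $q$ leaves $(0,\infty)$. Hence the weights along an infinite straight path either all equal $q$, or all exceed $q$ and tend to $q^{-1}$.

Call $\Gamma$ {\it cyclic} if it has a periodic straight path. It is then a cycle with weight $q$ in one direction and $q^{-1}$ in the other. This is the graph of a quotient space ${\mathbb Z}_m\backslash S_\mu U(2)$, for which $\C''\simeq B(\ell^2)\bar\otimes L^\infty({\mathbb T})$.

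A {\it ray} is an infinite straight path with distinct vertices. Rays with a common tail are identified, so distinct rays have disjoint tails. If $\Gamma$ is not cyclic, a straight path never repeats an edge, and every infinite straight path ends in a ray. Indeed, it can revisit a vertex only by turning round in a loop $e=\bar e$, and a second such turn would make it periodic.

The {\it random walk} on $\Gamma$ takes the edge $e$ with probability $w(e)/\beta$. Its bounded harmonic functions form the algebra $H^\infty(\Gamma)$ of bounded functions on the Poisson boundary. A ray is {\it transient} if its weights tend to $q^{-1}$. These are exactly the rays along which the walk escapes with positive probability.

\section{The weighted graph of a $II_1$ inclusion}

Let $N\subset M$ have finite index $\beta>2$, trace preserving expectation $E$ and Jones tower $(M_r)$. Take $\mu=-q$. In \cite{PR}, $u$ is sent to the Hilbert bimodule ${}_NM_N$ and $R$ to $\sum_iu_i\otimes u_i^*$, where $(u_i)$ is a Pimsner--Popa basis. The action is the one with spectral functor $u^{\otimes r}\mapsto(\iota,M^{\otimes r})\simeq N'\cap M_{r-1}$. By duality \cite{DY1}, its module category is the category of $N$--bimodules generated by $M$, with root ${}_NN_N$.

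Write $\dim x$ for the dimension of a bimodule as a right $N$--module. Let ${\cal S}$ be the von Neumann algebra generated by $\bigcup_rN'\cap M_r$ with respect to the trace of the tower.

\stat{3.1 Proposition}{The weights are $w(e)=\dim r(e)/\dim s(e)$. Every vertex carries a loop, there are no rays, and $\|\Gamma\|>2$. Moreover $H^\infty(\Gamma)\simeq Z({\cal S})$.}

\pf Let $(\xi_a)$ be a right module basis of $x$, and let ${\rm Tr}_x(S)=\sum_a{\rm tr}\langle\xi_a,S\xi_a\rangle$, so that ${\rm Tr}_x(1)=\dim x$. For $S\in(x\otimes M,x\otimes M)$, the value of ${\rm Tr}_x$ on $(1\otimes R^*)(S\otimes1)(1\otimes R)$ is
$$\sum_{a,i,j}{\rm tr}\big(E(u_j^*u_i)\langle\xi_a\otimes u_i,S(\xi_a\otimes u_j)\rangle\big)={\rm Tr}_{x\otimes M}(S).$$
So $(2.1)$ takes the value $\dim y/\dim x$ on every isometry $T\in(y,x\otimes M)$.

The inclusion ${}_NN_N\subset{}_NM_N$ gives the loops, and the loops exclude rays. If $\Gamma$ is finite, $\dim$ is a positive eigenvector, so $\|\Gamma\|=\beta$. Otherwise $\Gamma$ contains a chain of three vertices with their loops, so $\|\Gamma\|\ge1+\sqrt2$.

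The last statement is standard (cf.\ \cite{Popa}). A minimal projection of type $y$ in $(M^{\otimes r},M^{\otimes r})\simeq N'\cap M_{2r-1}$ has trace $\beta^{-r}\dim y$. This is the probability of each path of length $r$ from $o$ to $y$. Hence $Z({\cal S})$ is the tail algebra of the walk. The holding probabilities are at least $\beta^{-1}$, so tail and invariant events agree up to null sets by the zero--two law \cite{Der}.

\section{Statement of the results}

A {\it Kirchberg algebra} is a separable, nuclear, simple and purely infinite $C^*$--algebra. We write ${\cal R}_\lambda$, $0<\lambda<1$, and ${\cal R}_\infty$ for the unique injective factors with separable predual of types $III_\lambda$ and $III_1$ \cite{Con}, \cite{Haa}.

\stat{4.1 Theorem}{Let $N\subset M$ be any inclusion of $II_1$ factors with $2<[M:N]<\infty$. Let $-1<\mu<0$ satisfy $|\mu+\mu^{-1}|=[M:N]$, and let $\C$ carry the associated ergodic action of $S_\mu U(2)$. Then
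\begin{description}
\item{\rm a)} $\C$ is a Kirchberg algebra,
\item{\rm b)} $\C''\simeq Z({\cal S})\bar\otimes{\cal R}_{|\mu|}$.
\end{description}
In particular, if ${\cal S}$ is a factor, the $N'\cap M_{r-1}$ are the spectral spaces of an ergodic action on the Powers factor ${\cal R}_{|\mu|}$.}

The only proper inclusions left out have index $2$, and there the action is already identified in \cite{PR} as a quotient space of $S_{-1}U(2)$.

The next two theorems concern an arbitrary ergodic action of $S_\mu U(2)$, $0<|\mu|<1$, with graph $\Gamma$.

\stat{4.2 Theorem}{The transient rays $\rho$ give mutually orthogonal ideals $J_\rho$ of $\C$, each isomorphic to the compact operators on a nonzero Hilbert space ${\cal H}_\rho$. If $\|\Gamma\|>2$, then $\C/\bigoplus_\rho J_\rho$ is a nonzero Kirchberg algebra.}

Graphs of norm at most $2$ are of Dynkin type and are treated in \cite{DY2}. For bounded measurable functions on $V\times{\mathbb R}$ put
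$$(Pf)(x,t)=\beta^{-1}\sum_{s(e)=x}w(e)f(r(e),t+\ell(e)).$$

\stat{4.3 Theorem}{Suppose that $\Gamma$ is not cyclic.
\begin{description}
\item{\rm a)} The centre of $\C''$ is isomorphic to $H^\infty(\Gamma)$.
\item{\rm b)} $\C''={\cal P}\oplus\bigoplus_\rho B({\cal H}_\rho)$. The summand $B({\cal H}_\rho)$ corresponds to the event that the walk escapes along the transient ray $\rho$, and ${\cal P}$, which may be zero, to the event that it escapes along no ray.
\item{\rm c)} The flow of weights of ${\cal P}$ is translation in $t$ on the space of bounded $f$ such that $Pf=f$, $f(x,t+\tau)=f(x,t)$, and $\|f(x,\cdot)\|_\infty\to0$ along every transient ray.
\end{description}}

The identification in c) is a unital order isomorphism, and so determines the product.

\stat{4.4 Corollary}{Let $0<|\mu|<1$.
\begin{description}
\item{\rm a)} If $S_\mu U(2)$ acts ergodically on a von Neumann algebra, almost every factor in its central decomposition is of type $I$, or is ${\cal R}_\infty$, or is ${\cal R}_\lambda$ with $\lambda=|\mu|^{2/m}$ for an integer $m\ge1$.
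\item{\rm b)} If $\Gamma$ is not cyclic and the walk is recurrent, $\C''$ is a factor of type $III$. The nonzero part of its Connes invariant $S$ is the closed group generated by the $\kappa(\gamma)$, for closed paths $\gamma$.
\item{\rm c)} If $|\mu|<1/\sqrt2$, every factor with separable predual listed in a) carries an ergodic action of $S_\mu U(2)$.
\end{description}}

\noindent{\it Remark} Some restriction on $\mu$ is needed in c), since only type $I$ occurs for $|\mu|$ near $1$ \cite{DY2}. We have not determined which of the listed factors occur for each $|\mu|\ge1/\sqrt2$.
\medskip

Here are some examples.
\medskip

\noindent{\it Finite depth.} The graph is finite, so $\C''\simeq{\cal R}_{|\mu|}$. This covers the Jones subfactors of index between $2$ and $4$, the Wenzl subfactors and the Asaeda--Haagerup subfactors.
\medskip

\noindent{\it Principal graph $A_\infty$.} The graph $\Gamma$ is a half line with loops, and its harmonic functions are constant. Again $\C''\simeq{\cal R}_{|\mu|}$, although the inclusion is not amenable when its index exceeds $4$.
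\medskip

\noindent{\it Diagonal subfactors.} For an outer action of a finitely generated group, we get a symmetric random walk on that group. For a nonabelian free group, the simple algebra $\C$ thus has a weak closure with diffuse centre.
\medskip

\noindent{\it Graphs with one vertex.} These give the actions of \cite{BRV}. With $n\ge3$ loops of weights $w_1,\dots,w_n$, we obtain a Kirchberg algebra and a type $III$ factor whose invariant $S$ is generated by the $qw_i$.

\section{Proof of the results}

We begin with the weights of paths. Let $n(\gamma)$ be the number of pairs in $\gamma$ that are not straight.

\stat{5.1 Lemma}{
\begin{description}
\item{\rm a)} If $s(e)$ is a branch vertex, then $\kappa(e)<1$.
\item{\rm b)} There is $\theta<1$ such that $\kappa(\gamma)\le(1-q)^{-1}\theta^{n(\gamma)}$ for all $\gamma$. If $\Gamma$ is not cyclic, $\kappa(\gamma)<1$ for every closed path of positive length.
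\item{\rm c)} The first edge of an infinite reduced path has weight greater than $q$, unless the path is straight with constant weight $q$.
\end{description}}

\pf a) We have $w(e)\le\beta-2/\beta<q^{-1}$.

b) Take $\theta=\max(1-q/\beta,q^{2/3})$. Deleting a pair $e\bar e$ divides $\kappa$ by $q^2$ and lowers $n$ by at most $3$. We may therefore assume that $\gamma=e_1\dots e_k$ is reduced. Put $k_j=\kappa(e_1\dots e_j)$, $k_0=\Delta_0=1$ and $\Delta_j=k_j-q^2k_{j-1}$. Then $\Delta_1\le1$. Let $\epsilon_j$ be $1$ if $r(e_j)$ is a branch vertex and $0$ otherwise. Multiplying $w(e_{j+1})+w(\bar e_j)\le\beta-\epsilon_j/\beta$ by $qk_j$ gives
$$\Delta_{j+1}\le\Delta_j-q\epsilon_jk_j/\beta\le(1-q\epsilon_j/\beta)\Delta_j.$$
Hence $\Delta_j\le\theta^{n(\gamma)-(k-j)}$, and the bound follows from $\kappa(\gamma)=\sum_jq^{2(k-j)}\Delta_j$. For a closed path, apply the bound to its powers.

c) Along a reduced path $w(e_{j+1})\le\beta-w(e_j)^{-1}$, with equality only for straight pairs. A weight below $q$ would therefore eventually force a nonpositive weight, and the claim follows.

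\stat{5.2 Lemma}{A transient ray $\rho=e_1e_2\dots$ determines an ideal $\I_\rho$ of $\A$, generated by a gauge invariant minimal projection. Distinct rays give orthogonal ideals. The norm of $a_{e_j}$ in $\A/\I_\rho$ decays exponentially. If $z_\rho$ is the support of $\I_\rho$ in $\A''$, then $h(z_\rho p_{r(e_j)})\to1$.}

\pf Put $x_j=r(e_j)$, $x_0=s(e_1)$, $g_j=a_{e_j}$ and $\alpha_j=a_{\bar e_j}$. We have $\kappa(\bar e_j)<1$ and $\kappa(\bar e_j)\to q^2$. The projection $\Omega_j=p_{x_j}-U_{\bar e_j}U_{\bar e_j}^*$ is nonzero by $(2.5)$, and $\Omega_j\alpha_j=0$.

The only edges leaving $x_j$ are $\bar e_j$ and $e_{j+1}$. So $(2.2)$ and $(2.3)$ give
$$\alpha_j\alpha_j^*+g_{j+1}g_{j+1}^*=p_{x_j}=g_j^*g_j+\kappa(e_j)\alpha_j\alpha_j^*,$$
$$\alpha_j^*g_{j+1}\in{\mathbb R}g_j\alpha_{j+1}^*,\qquad g_{j+1}\alpha_{j+1}\in{\mathbb R}\alpha_jg_j.$$
By the second line $\Omega_jg_{j+1}=g_{j+1}\Omega_{j+1}$. By the first, this is a partial isometry from $\Omega_{j+1}$ to $\Omega_j$. Hence the $\Omega_j$ all generate the same ideal $\I_\rho$, and $\Omega_ja_\gamma=0$ unless $\gamma$ runs outwards along the ray from $x_j$. Compressing the elements $a_\gamma a_\eta^*$ now shows that $\Omega_j\A\Omega_j={\mathbb C}\Omega_j$, and that disjoint rays give orthogonal ideals.

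Modulo $\I_\rho$ we have $U_{\bar e_j}U_{\bar e_j}^*=p_{x_j}$, so there
$$\|g_{j+1}\|^2=\|p_{x_{j-1}}-\alpha_j^*\alpha_j\|=\kappa(\bar e_j)\|g_j\|^2.$$
Finally $(2.5)$ gives $h((1-z_\rho)p_{x_j})=\kappa(\bar e_j)h((1-z_\rho)p_{x_{j-1}})$, which tends to $0$.
\medskip

We set $J_\rho=p_o\I_\rho p_o$, $\I=\bigoplus_\rho\I_\rho$, $z_\infty=1-\sum_\rho z_\rho$ and ${\cal P}=z_\infty\C''$. Since $p_o$ is full, the first sentence of Theorem 4.2 is proved. From now on $\Gamma$ is not cyclic.

We turn to the flow of weights, which is the dual action on the centre ${\cal Z}$ of the modular crossed product $\A''\rtimes{\mathbb R}$. Let ${\cal N}$ consist of the elements of the crossed product that commute with the $p_x$ and with the implementing unitaries. These are the essentially bounded functions $X(t)$, $t\in{\mathbb R}$, whose values lie in the centralizer of $h$ and commute with the $p_x$. The dual action is translation.

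Put $\ell_1=\ell$ and $\ell_2=\ell-\tau$. By $(2.4)$, for a suitable orientation of ${\mathbb R}$, the element $v_{e,i}Xv_{e,i}^*$ is the function $v_{e,i}X(t+\ell_i(e))v_{e,i}^*$, and ${\cal Z}$ consists of the $z\in{\cal N}$ with
$$z(t)v_{e,i}=v_{e,i}z(t+\ell_i(e)).\eqno(5.1)$$
Changing $z$ to zero on a null set invariant under these countably many translations, we may assume $(5.1)$ for every $t$. The centre of $\A''$ consists of the constant solutions. For $X\in{\cal N}$ put $\widehat X(x,t)=h(p_xX(t))$.

\stat{5.3 Lemma}{The map $z\mapsto\widehat z$ is injective on ${\cal Z}$.}

\pf Let $\widehat z=0$ and $\phi_t=h(z(t)\,\cdot\,)$. By $(2.4)$ and $(5.1)$,
$$\phi_t(v_{e,i}Y)=\kappa_i(e)\phi_{t+\ell_i(e)}(Yv_{e,i}).$$
We show that $\phi_t(v_{\gamma,\bi})=0$ by induction on the length $k$ of $\gamma$. The case $k=0$ is the hypothesis, and we may assume that $\gamma=e\gamma'$ is closed. If $\bi$ is $1^k$ or $2^k$, then $v_{\gamma,\bi}$ is a modular eigenvector with eigenvalue $\kappa(\gamma)$ or $\kappa(\bar\gamma)^{-1}$. This is not $1$, by Lemma 5.1 b), so $\phi_t$ vanishes on it.

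Otherwise let $\bi$ have $j$ letters $2$, with $0<j<k$, and let ${\rm inv}(\bi)$ count the pairs of positions in which a $2$ precedes a $1$. By $(2.3)$, $v_{\gamma,\bi}=\mu^{{\rm inv}(\bi)}v_{\gamma,1^{k-j}2^j}$ modulo shorter words. Put $\psi(t)=\phi_t(v_{\gamma,1^{k-j}2^j})$ and $\psi'(t)=\phi_t(v_{\gamma'e,1^{k-j}2^j})$. Moving the first letter to the end in the words $1^{k-j}2^j$ and $21^{k-j}2^{j-1}$ gives
$$\psi(t)=\kappa(e)\mu^j\psi'(t+\ell(e)),\qquad\mu^{k-j}\psi(t)=q^{-2}\kappa(e)\psi'(t+\ell(e)-\tau).$$
Thus $\psi(t)=\mu^{k+2}\psi(t+\tau)$. Since $\psi$ is bounded, it vanishes. This completes the induction, and $z=0$ by density.
\medskip

For $X$ in the crossed product commuting with the $p_x$, set $\Phi_{ij}(X)=\sum_ev_{e,i}Xv_{e,j}^*$. These maps are contractions by $(2.2)$. The maps $\Phi=\Phi_{11}$ and $\Phi'=\Phi_{22}$ are normal, unital and positive, and preserve ${\cal N}$. From $(2.2)$, and by substituting $(2.3)$ for $b_ea_f$, we get
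$$\Phi(X)a_e+\Phi_{12}(X)b_e=a_eX,\qquad\Phi_{12}\Phi=\mu\Phi\Phi_{12},\eqno(5.2)$$
$$\Phi'\Phi=q^2\Phi\Phi'+(1-q^2)\,{\rm id}.\eqno(5.3)$$
In $(5.3)$ the two cross terms each contribute $-q^2X$, and the remaining term contributes $q\beta X$. For $X\in{\cal N}$, $(2.4)$ and $a_e^*a_e+b_e^*b_e=p_{r(e)}$ give
$$q^{-1}\widehat{\Phi X}(x,t)+q\,\widehat{\Phi'X}(x,t+\tau)=\beta(P\widehat X)(x,t).\eqno(5.4)$$
Both maps fix ${\cal Z}$. Hence, for $z\in{\cal Z}$, the function $f=\widehat z$ satisfies
$$f(x,t)+q^2f(x,t+\tau)=\sum_{s(e)=x}\kappa(e)f(r(e),t+\ell(e)).\eqno(5.5)$$
When $f$ is $\tau$--periodic this says $Pf=f$.

\stat{5.4 Proposition}{The map $z\mapsto\widehat z$ is a unital order isomorphism from the $\tau$--periodic elements of ${\cal Z}$ onto the bounded $\tau$--periodic solutions of $Pf=f$. It commutes with translations.}

\pf Regard a solution $f$ as the element $\sum_xf(x,t)p_x$ of ${\cal N}$. By $(2.2)$, $qa_ea_e^*+q^{-1}b_eb_e^*=w(e)p_{s(e)}$, so $\Phi'f=(1+q^2)f-q^2\Phi f$. Iterating $(5.3)$ gives
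$$\Phi'\Phi^kf=(1-q^{2k})\Phi^{k-1}f+q^{2k}(1+q^2)\Phi^kf-q^{2k+2}\Phi^{k+1}f,$$
where the first term is absent for $k=0$. Suppose that $\widehat{\Phi^jf}=f$ for $j\le k$. Then $(5.4)$, with $X=\Phi^kf$, reduces to
$$(q^{-1}-q^{2k+3})\big(\widehat{\Phi^{k+1}f}-f\big)=0.$$
So $\widehat{\Phi^kf}=f$ for all $k$.

Let $z$ be a weak$^*$ cluster point of the Ces\`aro means of the $\Phi^kf$. It is $\tau$--periodic, positive if $f$ is, and satisfies $\widehat z=f$ and $\Phi z=z$. By $(5.2)$, $\|\Phi_{12}z\|\le q\|\Phi_{12}z\|$. Hence $\Phi_{12}z=0$ and $z$ commutes with every $a_e$. The same holds for $z^*$, so $z\in{\cal Z}$. Lemma 5.3 completes the proof.
\medskip

The main step is to show that periodicity is automatic away from the rays.

\stat{5.5 Proposition}{Every element of $z_\infty{\cal Z}$ is $\tau$--periodic.}

\pf Let $z\in{\cal Z}$, $0\le z\le z_\infty$. By Lemma 5.3 it suffices to show that $f=\widehat z$ is periodic. Let $T$ be the covering tree of $\Gamma$, whose vertices are the reduced paths from $o$, and lift $w$ and $f$ to $T$. There $w(e)=d(r(e))/d(s(e))$ for a positive function $d$. Fix $t$ and put $F_k(x)=f(x,t+\log d(x)+k\log q)$, $k\in{\mathbb Z}$. Then $(5.5)$ reads
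$$F_k(x)+q^2F_{k+2}(x)=\sum_{s(e)=x}\kappa(e)F_{k+1}(r(e)),\eqno(5.6)$$
and we must prove $F_2=F_0$.
\smallskip

{\it Case 1: every infinite reduced path in $T$ is eventually straight with weight $q$.} Every end of $T$ is then isolated. By compactness $T$ is a finite tree with finitely many such rays attached, possibly none. Hence $\sum_xd(x)^2<\infty$, and $(F_k)$ is bounded in the real Hilbert space $\ell^2(T,d^2)$. The right side of $(5.6)$ is $AF_{k+1}$, where $A$ is bounded and selfadjoint on this space. Put
$${\cal E}_k=(1+q^2)(\|F_k\|^2+\|F_{k+1}\|^2)-2\langle AF_k,F_{k+1}\rangle.$$
Then ${\cal E}_{k+1}-{\cal E}_k=(1-q^2)\|F_{k+2}-F_k\|^2$. As ${\cal E}_k$ is bounded, $D_k=F_{k+2}-F_k$ tends to $0$ for $k\to\pm\infty$. Now $(D_k)$ also solves $(5.6)$. The corresponding sequence ${\cal E}_k$ is nondecreasing and tends to $0$ at both ends. So $D_{k+2}=D_k$, whence $D_k=0$.
\smallskip

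{\it Case 2: $T$ has an end not of this kind.} Fix one, and call an edge {\it upward} if it points to this end and {\it downward} otherwise. Each vertex emits exactly one upward edge. By Lemma 5.1 c), $\kappa(\bar e)<1$ for upward $e$. Call a path {\it admissible} if no upward edge is immediately followed by its reverse. Define
$$\begin{array}{lll}
m(e)=1,&G_k(e)=F_k(r(e)),&e\ \text{downward},\\
m(e)=1-\kappa(\bar e),&G_k(e)=F_k(r(e))-\kappa(\bar e)F_{k+1}(s(e)),&e\ \text{upward}.
\end{array}$$
For upward $e$, put $\Omega=p_{r(e)}-U_{\bar e}U_{\bar e}^*$ and $t'=t+\log d(r(e))+k\log q$. By $(5.1)$ and $(2.5)$, $\Omega$ commutes with $z(t')$, $m(e)=h(\Omega)$ and $G_k(e)=h(z(t')\Omega)$. Hence, for all $e$,
$$0\le G_k(e)\le\min\big(m(e),h(z_\infty p_{r(e)})\big).\eqno(5.7)$$
Equation $(5.6)$ says that $\sum_{s(g)=x}\kappa(g)G_{k+1}(g)=F_k(x)$. Therefore
$$G_k(e)=\sum_{eg\ \text{admissible}}\kappa(g)G_{k+1}(g).$$
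The constant solution of $(5.6)$ gives the same identity for $m$. So the numbers $\kappa(g)m(g)/m(e)$, for admissible $eg$, are the transition probabilities of a Markov chain $(X_k)$ on the edges of $T$. Start it at any edge. With $\psi_k=G_k/m$, both $\psi_k(X_k)$ and $\psi_{k+2}(X_k)$ are martingales with values in $[0,1]$. We claim that their limits agree almost surely.

Call an admissible pair $eg$ {\it flexible} if $r(e)$ emits a downward edge $e'$ different from $\bar e$ and $g$. Then $ee'\bar e'g$ is admissible, and these three steps have exactly $q^2$ times the probability of the single step from $e$ to $g$. Consequently
$$\begin{aligned}
&\sum_k{\mathbb E}\big[1_{\{X_kX_{k+1}\ \text{flexible}\}}|\psi_{k+3}(X_{k+1})-\psi_k(X_k)|^2\big]\\
&\qquad\le q^{-2}\sum_k{\mathbb E}|\psi_{k+3}(X_{k+3})-\psi_k(X_k)|^2\le3q^{-2}.
\end{aligned}$$
This proves the claim on trajectories with infinitely many flexible pairs.

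Consider a trajectory after its last flexible pair. It can enter a branch vertex only from below, and leave it only downwards. It therefore meets at most one branch vertex. The probability of visiting a vertex infinitely often while leaving it upwards only finitely often is zero. Away from branch vertices, an admissible path reverses direction at most once. So almost every such trajectory is eventually straight, and its image in $\Gamma$ ends in a ray.

There are countably many eventually straight trajectories. Those following a ray that is not transient have probability zero, since $\kappa=q^2$ along it. Along a transient ray, $m(X_k)\ge1-\kappa(\bar X_k)\to1-q^2$, so both martingales tend to $0$ by $(5.7)$ and Lemma 5.2. The claim follows. Taking expectations gives $G_2=G_0$. Every vertex is the range of a downward edge, so $F_2=F_0$.

\pfof{Theorem 4.3}

Part a) is Proposition 5.4 restricted to translation invariant elements. The algebra $z_\rho\A''$ is a type $I$ factor, so $z_\rho$ corresponds to an atom of the Poisson boundary. By Lemma 5.2 this atom contains the event of escaping along $\rho$. That event has positive probability, so it is the whole atom. This proves b).

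If $z\in z_\infty{\cal Z}$, then $\widehat z$ has the properties in c) by Proposition 5.5, $(5.5)$ and Lemma 5.2. Conversely, let $f$ have these properties, and write $f=\widehat z$ with $z\in{\cal Z}$ periodic. The function $g=\widehat{zz_\rho}$ satisfies
$$Pg=g,\qquad|g|\le\|z\|\widehat z_\rho,\qquad|g-f|\le\|z\|(1-\widehat z_\rho).$$
So $\|g(x,\cdot)\|_\infty\to0$ along almost every trajectory of the walk: use the last inequality if it escapes along $\rho$, and the middle one otherwise. Iterating $Pg=g$ gives $g=0$. Thus $zz_\rho=0$ for all $\rho$, and $z\in z_\infty{\cal Z}$.
\medskip

Recall that the ergodic components of the flow of weights are the flows of the factors in the central decomposition \cite{HS}. A factor is of type $III_\lambda$, $0<\lambda<1$, exactly when its flow has least period $|\log\lambda|$, and of type $III_1$ exactly when its flow is trivial.

\pfof{Theorem 4.1 b)}

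By Proposition 3.1, $\Gamma$ is not cyclic and $\C''={\cal P}$. Let $P_0$ be the Markov operator of the walk. In terms of $g(x,t)=f(x,t+\log\dim x)$, the equation $Pf=f$ becomes $g(\cdot,t)=P_0g(\cdot,t+\log q)$. By $\tau$--periodicity, $g^-=g(\cdot,t)-g(\cdot,t+\log q)$ satisfies $P_0g^-=-g^-$. The holding probabilities are at least $\beta^{-1}$, so
$$(1+\beta^{-1})\|g^-\|_\infty\le(1-\beta^{-1})\|g^-\|_\infty,$$
and $g^-=0$. The solutions are therefore exactly the $g$ that are $\log q$--periodic in $t$ and harmonic in $x$. Thus the flow of weights is translation on $H^\infty(\Gamma)\bar\otimes L^\infty({\mathbb R}/{\mathbb Z}\log q)$. Almost every factor in the decomposition of $\C''$ is then ${\cal R}_q$, and $\C''\simeq H^\infty(\Gamma)\bar\otimes{\cal R}_q$. Proposition 3.1 identifies the first factor with $Z({\cal S})$.

\pfof{Corollary 4.4}

a) Cyclic graphs give type $I$. For the other graphs, the flow of weights of ${\cal P}$ is trivial at time $\tau$.

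b) There are no transient rays and bounded harmonic functions are constant, so $\C''={\cal P}$ is a factor. Its periodic flow is determined by its eigenvalues. These are the characters $\chi$ of ${\mathbb R}/\tau{\mathbb Z}$ for which
$$F(x)=\beta^{-1}\sum_{s(e)=x}w(e)\chi(\ell(e))F(r(e))\eqno(5.8)$$
has a nonzero bounded solution. For a solution, $|F|$ is bounded and subharmonic, hence constant by recurrence. So $F(s(e))=\chi(\ell(e))F(r(e))$ for all $e$. This has a nonzero solution exactly when $\chi(\log\kappa(\gamma))=1$ for all closed $\gamma$.

c) The adjoint actions on matrix algebras and the standard Podle\'s sphere give the type $I$ factors. Fix $0<\lambda<1$. Take vertices $x_0,x_1,\dots$, attach a circle at $x_0$, and join consecutive vertices alternately by one and by two segments, starting with one. Subdivide the circle and each segment into $L$ edges, with $L$ even. The graph obtained is bipartite and has no rays. Let $w_0$ equal $\lambda^{1/2L}$ in one direction round each doubled segment, $\lambda^{-1/2L}$ in the other direction, and $1$ elsewhere. Put $(Ag)(x)=\sum_{s(e)=x}w_0(e)g(r(e))$.

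Give $g$ the value $\cosh((j-L/2)\log\sqrt2)$ at the $j$-th vertex of the circle and of each segment. Then $Ag\le(3/\sqrt2+o(1))g$ as $L\to\infty$. Since $\beta>3/\sqrt2$, the kernel $B=\sum_n\beta^{-n}A^n$ is finite for large $L$. Let $d$ be a pointwise cluster point of $B(\cdot,y)/B(x_0,y)$ as $y\to\infty$. Ratios at neighbouring vertices are uniformly bounded, so $d$ exists, is positive, and satisfies $Ad=\beta d$. The weights $w(e)=w_0(e)d(r(e))/d(s(e))$ therefore define an ergodic action.

By the maximum principle, a harmonic function is constant on each finite set cut off by a separating vertex. Hence it is constant, and $\C''={\cal P}$ is a factor. If $\chi(\log\lambda)=1$, then $\chi\circ\ell$ is trivial on closed paths, so $(5.8)$ has a solution of modulus one. Suppose $\chi(\log\lambda)\ne1$. For some fixed $n$, each vertex lies on two closed paths of length $n$ whose values of $\kappa$ have ratio $\lambda$. Each has probability at least $\beta^{-2n}$. Iterating $(5.8)$ $n$ times gives $\|F\|_\infty\le c\|F\|_\infty$ with $c<1$, so $F=0$. The nonzero part of $S(\C'')$ is thus the closed group generated by $q^2$ and $\lambda$. Take $\lambda=q^{2/m}$, or take $\log\lambda/\log q$ irrational.
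\medskip

It remains to study the $C^*$--algebra. Let $\Lambda_k(x,y)=(y,x\otimes u^{\otimes k})$. It has the paths of length $k$ from $x$ to $y$ as an orthonormal basis. The subspace $E_k(x,y)$ belonging to spin $k/2$ is the orthogonal complement of the vectors $\sum_{s(e)=r(\gamma)}c_e\,\gamma e\bar e\gamma'$. Likewise, let $H_k\subset({\mathbb C}^2)^{\otimes k}$ be the complement of the tensors having $\varepsilon_2\otimes\varepsilon_1-\mu\varepsilon_1\otimes\varepsilon_2$ in two adjacent places. It has the orthonormal basis
$$\zeta^k_j=C_{k,j}^{-1/2}\sum\mu^{{\rm inv}(\bi)}\varepsilon_\bi,\qquad0\le j\le k,$$
the sum being over words with $j$ letters $2$. The Gaussian coefficients $C_{k,j}$ satisfy
$$C_{k+1,j}=C_{k,j}+q^{2(k+1-j)}C_{k,j-1},\qquad1\le C_{k,j}\le\prod_{i\ge1}(1-q^{2i})^{-1}.$$
Let $L_e$ be the compression of $\gamma\mapsto e\gamma$ to $\bigoplus E_k(x,y)$, and $S_i$ the compression of $\varepsilon_i\otimes\cdot$ to $\bigoplus H_k$. Then
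$$S_1\zeta^k_j=(C_{k,j}/C_{k+1,j})^{1/2}\zeta^{k+1}_j,\qquad S_2\zeta^k_j=\mu^{k-j}(C_{k,j}/C_{k+1,j+1})^{1/2}\zeta^{k+1}_{j+1}.$$

Let $\A$ act on $K=\bigoplus K_x$, where $K_x=p_xK$. By $(2.2)$, the map $\gamma\otimes\phi\mapsto\sum_\bi\varepsilon_\bi\otimes v_{\gamma,\bi}\phi$ is a unitary
$$\bigoplus_y\Lambda_k(x,y)\otimes K_y\to({\mathbb C}^2)^{\otimes k}\otimes K_x.\eqno(5.9)$$
It sends $\sum_ec_e\,e\bar e\otimes\phi$ to $q^{-1/2}(\varepsilon_2\otimes\varepsilon_1-\mu\varepsilon_1\otimes\varepsilon_2)\otimes\phi$. So these maps restrict to a unitary $W:\bigoplus E_k(x,y)\otimes K_y\to\bigoplus H_k\otimes K$, which satisfies a form of Fell's absorption principle:
$$W(L_e\otimes1)W^*=S_1\otimes a_e+S_2\otimes b_e.$$

By a {\it polynomial} $X$ we mean a formal polynomial in the $p_x,a_e,a_e^*$, graded by the gauge action. We also write $X$ for its value in $\A$. Let $X(L)$ be obtained by substituting $L_e$ for $a_e$, and the projection onto paths with source $x$ for $p_x$. Let $\Pi_m$ project onto the span of the $\zeta^k_j$ with $k-j\ge m$. On its range, up to $O(q^m)$, the operators $S_2,S_2^*$ vanish and $S_1,S_1^*$ are the shifts $\zeta^k_j\mapsto\zeta^{k\pm1}_j$. Each of them changes $k-j$ by at most one. Hence, for $X$ of degree zero,
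$$\big\|\big(W(X(L)\otimes1)W^*-1\otimes X\big)(\Pi_m\otimes1)\big\|=O(q^m),\eqno(5.10)$$
with a constant depending only on $X$.

For $\xi\in E_k(x,y)$ we have $W(\xi\otimes\phi)=\sum_j\zeta^k_j\otimes\omega_j(\xi)\phi$, where $\omega_j(\xi)=C_{k,j}^{1/2}v_{\xi,1^{k-j}2^j}$. The column $\omega(\xi)$ with these entries satisfies $\omega(\xi)^*\omega(\xi)=\|\xi\|^2p_y$.

\stat{5.6 Lemma}{Let $\xi_n\in E_{k_n}(x,y_n)$ be unit vectors supported on paths with $\kappa\le\epsilon_n$, where $\epsilon_n\to0$. For a polynomial $X=p_xXp_x$ of degree zero,
$$\|\omega(X(L)\xi_n)-(1\otimes X)\omega(\xi_n)\|\to0.$$
Hence $\limsup\|X(L)\xi_n\|\le\|\pi(X)\|$ for every nonzero representation $\pi$ of $\A$.}

\pf By $(2.2)$, $v_{\gamma,1^{k-j}2^j}^*=\pm q^{j-k}\kappa(\gamma)^{1/2}v_{\bar\gamma,1^j2^{k-j}}$. By $(5.9)$, $\|v_{\eta,\bi}\|\le\|\eta\|$ for $\eta\in\Lambda_k(y,x)$. So $\|\omega_j(\xi_n)\|$ is at most a constant times $q^{j-k_n}\epsilon_n^{1/2}$. Thus $((1-\Pi_m)\otimes1)\omega(\xi_n)\to0$ for each $m$, and $(5.10)$ gives the first claim. The second follows because $\pi(p_{y_n})\ne0$.

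\stat{5.7 Lemma}{Fix vertices $x,y$ and $\epsilon>0$. Let $B_k$ be the set of paths of length $k$ with source $x$ and $\kappa>\epsilon$. Then $\sum_{\gamma\in B_k}\|a_\gamma+\I\|^2\to0$, and for large $k$ no path in $B_k$ ends at $y$.}

\pf By Lemma 5.1 b), each such path consists of at most $n$ straight pieces, with $n$ independent of $k$. A straight path is determined by its first edge and its length, so $|B_k|$ grows at most polynomially. By induction on the number of pieces, all these paths lie in the union of a finite subgraph and finitely many rays. We choose the rays disjoint, and not containing $x$ or $y$.

A path $\gamma\in B_k$ has at least $k/n$ distinct edges. For large $k$ it therefore reaches the $j$-th vertex of one of the rays, where $j\ge ck$ and $c>0$ is fixed. Suppose that this ray is not transient, or that $\gamma$ later leaves it. Then $\gamma$ has a subpath with $\kappa\le q^{2(j-1)}$, and $\kappa(\gamma)\le(1-q)^{-2}q^{2(j-1)}$. This is impossible for large $k$. So $\gamma$ ends in a transient ray and contains its $j$-th edge. By Lemma 5.2, $\|a_\gamma+\I\|$ is exponentially small in $k$.

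\pfof{Theorems 4.2 and 4.1 a)}

Let $\|\Gamma\|>2$ and fix a branch vertex $y$. Put $\Q=\A/\I$ and $\D=p_y\Q p_y$, and let $\D_d$ be the part of $\D$ of degree $d$. The algebra $\D$ is Morita equivalent to $\C/\bigoplus J_\rho$. It suffices to show that $\D$ is nonzero, simple and purely infinite.

We have $(\dim\Lambda_{2k}(y,y))^{1/2k}\to\|\Gamma\|>2$. So by $(5.9)$ no representation of $\A$ has $0<\dim K_y<\infty$. Hence $p_y\notin\I$, and $\D$ is infinite dimensional. Also, $u^{\otimes k}$ has at most $2^k$ irreducible summands, so the numbers $\dim E_k(y,y)$ are unbounded.
\smallskip

{\it Invariant ideals.} Represent $\Q$ faithfully on $K$. Take a unit vector $\phi\in K_y$ and a polynomial $X=p_yXp_y$ of degree zero. Put
$$\eta_k=W^*(\zeta^k_0\otimes\phi)=\sum_{|\gamma|=k}\gamma\otimes a_\gamma^*\phi.$$
By $(5.10)$, $\|(X(L)\otimes1)\eta_k\|\to\|X\phi\|$. By Lemma 5.7, the part of $\eta_k$ supported on $\kappa>\epsilon$ tends to zero. Removing that part preserves the spaces $E_k$, because $\kappa$ is constant on each of the vectors spanning their complements. Moreover $X(L)$ preserves the ranges of paths. So for each $\epsilon>0$ some $E_k(y,y')$ contains a unit vector $\xi$, supported on $\kappa\le\epsilon$, with $\|X(L)\xi\|\ge\|X\phi\|-\epsilon$.

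By Lemma 5.6, every nonzero representation of $\Q$ is therefore isometric on $\D_0$. A nonzero gauge invariant ideal of $\D$ meets $\D_0$ nontrivially, so it is all of $\D$.
\smallskip

{\it Simplicity.} For a homogeneous polynomial $X=p_yXp_y$, let $\Theta(X)$ be the class of $X(L)$ in the Calkin algebra of $\bigoplus_kE_k(y,y)$. Lemmas 5.6 and 5.7, applied to $X^*X$, give $\|\Theta(X)\|\le\|X\|_\D$. So $\Theta$ defines a unital $^*$--homomorphism on the algebraic sum of the $\D_d$. A unitary in $\D_d$ would give $\dim E_{k+d}(y,y)=\dim E_k(y,y)$ for all large $k$. Hence there is no such unitary for $d\ne0$.

We conclude by a standard argument on circle actions. Let ${\frak m}$ be a maximal ideal of $\D$, with gauge translates ${\frak m}_\lambda$. For closed $F\subset{\mathbb T}$, the algebra $\D/\bigcap_{\lambda\in F}{\frak m}_\lambda$ embeds in $C(F,\D/{\frak m})$. Extending irreducible representations, we see that each primitive ideal containing this intersection is some ${\frak m}_\lambda$, $\lambda\in F$. For $F={\mathbb T}$ the intersection is zero. Thus $\lambda\mapsto{\frak m}_\lambda$ is a continuous closed surjection onto ${\rm Prim}\,\D$, which is therefore the quotient of ${\mathbb T}$ by the stabilizer of ${\frak m}$. If the stabilizer had finite order $d$, the Dauns--Hofmann theorem would give a unitary in $\D_d$. So ${\frak m}$ is invariant, hence zero.

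It follows that $\Theta$ is isometric on $\D_0$. Indeed, given $0\ne X\in\D_0^+$, simplicity and averaging over ${\mathbb T}$ give finitely many homogeneous $Y_i$ with $\sum Y_i^*XY_i$ invertible. So $\Theta(X)\ne0$.
\smallskip

{\it Pure infiniteness.} We first show that $a_\eta\ne0$ in $\Q$ for every unit vector $\eta=\sum\eta_ee\in\Lambda_1(x,y)$. Put $\tilde\eta=\sum\bar\eta_ec_e\bar e$, so that $b_\eta^*=q^{1/2}a_{\tilde\eta}$ and $b_{\tilde\eta}=\pm q^{1/2}a_\eta^*$. If $a_\eta=0$, then $b_{\tilde\eta}=0$ and $qa_{\tilde\eta}a_{\tilde\eta}^*=p_y$. Choose a unit vector $\zeta$ in some $\Lambda_1(y,x')$ orthogonal to $\tilde\eta$. By $(2.2)$, $a_{\tilde\eta}^*a_\zeta=0$, so $a_\zeta=0$ and $\|b_\zeta\|=1$. But $\|b_\zeta\|^2\le\sum|\zeta_e|^2\kappa(e)<1$ by Lemma 5.1 a), a contradiction.

The convex hull ${\cal K}$ of all these $a_\eta^*a_\eta$ is thus a compact set of nonzero positive elements of $\D$. By simplicity and compactness there are $Y_1,\dots,Y_l\in\D$ with $\sum_iY_i^*DY_i\ge1$ for every $D\in{\cal K}$. Fix $n$ and $\epsilon>0$ with $(q^{2n}+3\epsilon)\|\sum_iY_i^*Y_i\|<1$.

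Let $X\in\D_0^+$ have norm one. Approximate it within $\epsilon$ by $Y^*Y$, where $Y=p_yYp_y$ is a polynomial of degree zero. Since $\Theta$ is isometric, the largest eigenvalue of $Y(L)^*Y(L)$ on $E_k(y,y)$ tends to $\|Y^*Y\|_\D$ along a subsequence. By Lemmas 5.6 and 5.7, one of the corresponding unit eigenvectors $\xi\in E_k(y,y)$, $k\ge1$, satisfies
$$\|(1\otimes X)\omega(\xi)-\omega(\xi)\|<3\epsilon$$
over $\D$. Let $D$ be the sum of the $v_{\xi,\bi}^*v_{\xi,\bi}$ over the words $\bi$ ending in $1$. Write $\xi=\sum_\gamma\gamma\eta_\gamma$, with $\gamma$ of length $k-1$. By $(2.2)$, $D=\sum_\gamma a_{\eta_\gamma}^*a_{\eta_\gamma}\in{\cal K}$. On the other hand, with $\omega_j=\omega_j(\xi)$,
$$D=\sum_{j<k}q^{2j}\frac{C_{k-1,j}}{C_{k,j}}\omega_j^*\omega_j\le\sum_{j<n}\omega_j^*\omega_j+q^{2n}\le\sum_{j<n}\omega_j^*X\omega_j+q^{2n}+3\epsilon.$$
Hence $\sum_i\sum_{j<n}Y_i^*\omega_j^*X\omega_jY_i$ is invertible. In terms of Cuntz comparison,
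$$1\precsim X\otimes1_{ln},\eqno(5.11)$$
and $ln$ does not depend on $X$.

We now use \cite[Theorem 9.12]{KM}: if the circle acts on a separable $C^*$--algebra and every nonzero ideal meets the fixed point algebra nontrivially, then every nonzero positive element dominates, in the sense of Cuntz, a nonzero positive fixed element. This applies to the simple algebra $\D$. So $(5.11)$ holds for all $0\ne X\in\D^+$.

Since $\D$ is simple, unital and infinite dimensional, Glimm's lemma gives $ln$ mutually orthogonal, equivalent, nonzero positive elements in $\overline{X\D X}$. Applying $(5.11)$ to one of them yields $1\precsim X$. Thus $\D$ is purely infinite, and Theorem 4.2 is proved. Theorem 4.1 a) follows from it and Proposition 3.1.

\end{document}
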